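\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\par\vspace*{1ex}}
\newcommand{\lis}{{\sf lis}}
\newcommand{\sg}{{\sf sign}}
\newcommand{\sect}[1]{\par\vspace*{0.8cm}\refstepcounter{section}%
\centerline{\large{\bf\thesection}\hspace*{0.25cm}{\sc #1}}%
\nopagebreak\vspace*{0.4cm}}
\renewcommand{\refname}{\centerline{\normalfont\large\sc References}}
\begin{document}

\begin{center}
{\large\bf REFINED SIGN-BALANCE ON 321-AVOIDING PERMUTATIONS}\\[0.5ex]
{\large\bf BY COUNTING BUMPS}\\[0.8cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{0.4cm}

\begin{footnotesize}
{\sc Abstract.} Reifegerste expressed the signed distribution of the length of the
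longest increasing subsequence over the $321$-avoiding permutations of length $2n+1$
and $2n+2$ in terms of the unsigned distribution for length $n$. We give a short proof.
It rests on the observation that Schensted's insertion can be carried out inside the
permutation, each bump being a single transposition. This determines the sign of the
permutation from its tableaux without counting any inversions, and what remains is the
recurrence for the ballot numbers. The observation holds for arbitrary permutations, so
it also proves the general sign formula of Reifegerste and Sj\"ostrand.\par
\end{footnotesize}


\sect{Introduction}

A permutation {\it avoids $321$} if no three of its letters form a decreasing
subsequence. We write $T_n$ for the set of such permutations in ${\cal S}_n$, and
$\lis(\pi)$ for the maximum length of an increasing subsequence of $\pi$. Simion and
Schmidt \cite{simion-schmidt} found that, for $n\ge1$, the signs add up to $0$ over
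$T_{2n}$ and to the Catalan number $|T_n|$ over $T_{2n+1}$. Adin and Roichman
\cite{adin-roichman} refined this by the last descent, and Reifegerste
\cite{reifegerste1} by the statistic $\lis$. The second refinement is the subject of
this note.

\begin{theo}[{\cite[Thm.~1.1]{reifegerste1}}] \label{main}
The following identities hold for every $n\ge1$:
\begin{eqnarray*}
\sum_{\pi\in T_{2n+1}} \sg(\pi)\cdot q^{\lis(\pi)}&=&
\sum_{\pi\in T_n} q^{2\lis(\pi)+1},\\[1ex]
\sum_{\pi\in T_{2n+2}} \sg(\pi)\cdot q^{\lis(\pi)}&=&
(q-1)\sum_{\pi\in T_n} q^{2\lis(\pi)+1}.
\end{eqnarray*}
\end{theo}

The Robinson-Schensted correspondence turns both $\lis$ and the avoidance of $321$ into
properties of a shape. The difficulty lies in following the sign through the
correspondence. In \cite{reifegerste1}, this is done by means of the matching between
excedances and anti-excedances due to Elizalde and Pak \cite{elizalde-pak}, the symmetry
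of the correspondence, and a count of the inversions around each matched pair. The
theorem then comes from an involution on pairs of ballot sequences, whose fixed points
have to be enumerated and signed.

Soon afterwards, a sign formula for all permutations was found independently by
Reifegerste \cite[Thm.~4.3]{reifegerste2} and Sj\"ostrand
\cite[Lemma~5.2, Prop.~5.3]{sjostrand}. Her proof uses Beissinger's algorithm and the
effect of Knuth transformations on the recording tableau. His proof, which gives the
shortest earlier route to Theorem~\ref{main} that we know, counts the letters of the
reading word passed by each bumped entry and sums along the bumping route. An induction
then balances the parity changes of the permutation, the two tableaux, and the shape.

We also pass through tableaux, but need none of these calculations. In Section~2, we
show that the insertion algorithm is itself a sequence of transpositions, leading from
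$\pi$ to the permutation which carries one tableau to the other. The sign formula can
be read off from this. We have not seen this argument elsewhere. In Section~3, a
standard recurrence completes the proof, with no involution and no formula for the
ballot numbers. The only result we quote is Schensted's theorem, which says nothing
about signs and is used in the earlier proofs as well. Section~4 contains two remarks
on the connection with those proofs.


\sect{How to insert by transpositions}

Row insertion builds two tableaux $P$ and $Q$ from $\pi\in{\cal S}_n$ in $n$ steps,
starting with empty ones. Step $i$ begins by offering $\pi_i$, the {\it free letter},
to the first row of $P$. If the row has entries larger than the free letter, the
smallest of them gives up its square to the free letter, becomes free itself, and is
offered to the next row. This is called a {\it bump}. Otherwise, the free letter
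settles in a new square at the end of the (possibly empty) row, the number $i$ is
written in the same square of $Q$, and the step is over.

Schensted's theorem \cite{schensted} states that $\pi\mapsto(P,Q)$ is a bijection from
${\cal S}_n$ onto the pairs of standard Young tableaux of equal shape with $n$ squares,
that the first row has length $\lis(\pi)$, and that the number of rows is the maximum
length of a decreasing subsequence of $\pi$.

Denote by $P(c)$ the entry of $P$ in the square $c$. Reading the rows of $P$ from left
to right, top row first, gives a permutation $w_P$, and we set $\sg(P)=\sg(w_P)$.

\begin{prop} \label{bumps}
Let $\pi\in{\cal S}_n$ have the tableaux $P$ and $Q$, with row lengths
$\lambda_1,\lambda_2,\ldots$, and define $\tau\in{\cal S}_n$ by $\tau(Q(c))=P(c)$ for
all squares $c$. Then $\tau$ arises from $\pi$ by
$N=\lambda_2+2\lambda_3+3\lambda_4+\cdots$ transpositions. In particular,
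\[
\sg(\pi)=(-1)^N\,\sg(P)\,\sg(Q).
\]
\end{prop}

\begin{proof}
Take a copy of the word $\pi$ and, at every bump, exchange in it the bumping and the
bumped letter. We claim that throughout step $i$
\begin{quote}
the entry of each square $c$ of $P$ stands at position $Q(c)$ of the word, the free
letter stands at position $i$, and the later positions are untouched.
\end{quote}
This is true at the start. A bump preserves it, because the two letters trade their
roles as well as their positions. When the free letter settles in a new square $c$, the
entry $Q(c)=i$ is its position, and the next free letter is at position $i+1$. This
proves the claim, so the final word is $\tau$.

A letter which ends in row $j$ has been bumped $j-1$ times. Hence we have made $N$
exchanges. The sign formula follows since $\tau=w_P\circ w_Q^{-1}$.
\end{proof}

For example, the insertion of $\pi=3\,5\,1\,6\,2\,7\,4\in T_7$ has three bumps. With
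the letters about to be exchanged underlined, they read
\[
\underline{3}\,5\,\underline{1}\,6\,2\,7\,4\;\longrightarrow\;
1\,\underline{5}\,3\,6\,\underline{2}\,7\,4\;\longrightarrow\;
1\,2\,3\,\underline{6}\,5\,7\,\underline{4}\;\longrightarrow\;
1\,2\,3\,4\,5\,7\,6=\tau,
\]
and $\tau$ carries
\[
Q=\begin{array}{|c|c|c|c|}\hline 1&2&4&6\\\hline 3&5&7\\\cline{1-3}\end{array}
\qquad\mbox{to}\qquad
P=\begin{array}{|c|c|c|c|}\hline 1&2&4&7\\\hline 3&5&6\\\cline{1-3}\end{array}\;.
\]


\sect{Proof of Theorem 1.1}

Call a pair $(k,r)$ of integers a {\it shape} if $k\ge r\ge0$. Let $f(k,r)$ be the
number of standard Young tableaux with row lengths $k$ and $r$, and let $I(k,r)$ be the
sum of their signs. Thus $f(0,0)=I(0,0)=1$. If $(k,r)$ is not a shape, both numbers are
taken to be zero.

By Schensted's theorem, $T_m$ corresponds to the pairs of tableaux of a common shape
$(k,r)$ with $k+r=m$, and $\lis$ corresponds to $k$. In Proposition~\ref{bumps} we then
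have $N=r$. Summing over $P$ and $Q$ independently gives
\begin{equation} \label{sums}
\sum_{\pi\in T_m} q^{\lis(\pi)}=\sum_{k+r=m} f(k,r)^2q^k,\qquad
\sum_{\pi\in T_m} \sg(\pi)\cdot q^{\lis(\pi)}=\sum_{k+r=m} (-1)^r I(k,r)^2q^k.
\end{equation}
The largest entry of a tableau $P$ ends either the first row, in which case $r$ letters
follow it in $w_P$, or the second row, in which case none does. Deleting it shows that,
for every shape $(k,r)\ne(0,0)$,
\begin{equation} \label{rec}
f(k,r)=f(k-1,r)+f(k,r-1),\qquad I(k,r)=(-1)^rI(k-1,r)+I(k,r-1).
\end{equation}
The numbers $I(k,r)$ are the sign-imbalances of the two-row shapes. Neither their
recurrence nor their values are new (see White \cite{white} and Stanley
\cite[Sect.~3]{stanley} for more general results), but they are quickly derived.

\begin{lem} \label{halving}
Let $k,r$ be integers with $k+r\ge1$, and define the integers $a,b$ by
$k\in\{2a+1,2a+2\}$ and $r\in\{2b,2b+1\}$. Then $I(k,r)=0$ if $k$ is even and $r$ is
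odd, and $I(k,r)=f(a,b)$ otherwise.
\end{lem}

\begin{proof}
If $(k,r)$ is not a shape, then neither is $(a,b)$, and both sides vanish. For shapes we
use induction on $k+r$, starting from $I(1,0)=1=f(0,0)$. If $k+r\ge2$, then (\ref{rec})
and the induction hypothesis give, according to the parities,
\[
\begin{array}{lclcl}
I(2a+2,2b)&=&I(2a+1,2b)+I(2a+2,2b-1)&=&f(a,b)+0,\\[0.5ex]
I(2a+1,2b+1)&=&-I(2a,2b+1)+I(2a+1,2b)&=&0+f(a,b),\\[0.5ex]
I(2a+2,2b+1)&=&-I(2a+1,2b+1)+I(2a+2,2b)&=&-f(a,b)+f(a,b),\\[0.5ex]
I(2a+1,2b)&=&I(2a,2b)+I(2a+1,2b-1)&=&f(a-1,b)+f(a,b-1).
\end{array}
\]
In the last line, $(a,b)$ is a shape other than $(0,0)$, so the sum is $f(a,b)$ by
(\ref{rec}).
\end{proof}

Now substitute these values into (\ref{sums}). For $m=2n+1$, only the pairs $(2a+1,2b)$
with $a+b=n$ contribute. For $m=2n+2$, the pairs are $(2a+2,2b)$ and $(2a+1,2b+1)$ with
$a+b=n$. Therefore
\begin{eqnarray*}
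\sum_{\pi\in T_{2n+1}} \sg(\pi)\cdot q^{\lis(\pi)}&=&
\sum_{a+b=n} f(a,b)^2\,q^{2a+1},\\[1ex]
\sum_{\pi\in T_{2n+2}} \sg(\pi)\cdot q^{\lis(\pi)}&=&
\sum_{a+b=n} f(a,b)^2\,(q^{2a+2}-q^{2a+1}).
\end{eqnarray*}
The first identity in (\ref{sums}) gives
$\sum_{a+b=n} f(a,b)^2q^{2a+1}=\sum_{\pi\in T_n}q^{2\lis(\pi)+1}$, and
Theorem~\ref{main} is proved.\hfill$\Box$


\sect{Final remarks}

Since $N\equiv\lambda_2+\lambda_4+\cdots\pmod 2$, the last assertion of
Proposition~\ref{bumps} is the formula of \cite{reifegerste2} and \cite{sjostrand} in
full generality. So the saving in Section~2 does not come from a restriction to two
rows. The number $N$ of bumps is familiar as a measure of the running time of the
algorithm; see Romik \cite{romik}.

The permutation $\tau$ also explains the signs in the bijective proof of
\cite[Sect.~3]{reifegerste1}. The involution used there exchanges two entries $2i$ and
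$2i+1$ lying in different rows of $P$ or, if there are none, of $Q$. This keeps the
shape and multiplies $\tau$ by a transposition, so it reverses the sign of $\pi$. At a
fixed point, the pairs $2i,2i+1$ fill the squares $2,3$; $4,5$; \ldots\ of the first row
and $1,2$; $3,4$; \ldots\ of the second row, in both tableaux. Then $\tau$ moves these
pairs as blocks and fixes the remaining letters. Hence $\tau$ is even, and
$\sg(\pi)=(-1)^{\lambda_2}$.

\end{document}
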